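\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\con}{\operatorname{C}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\g}{\mathfrak g}
\renewcommand{\k}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbf V}
\newcommand{\PP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

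\title[Matrix coefficients of bottom layers]
{Matrix Coefficients of Bottom Layers by Direct Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected real reductive group and $K$ a maximal compact
subgroup. Sun expressed the matrix coefficient of a bottom layer $K$
type of a cohomologically induced module as an Eisenstein integral,
extending Flensted-Jensen's formula for discrete series. We give a
shorter proof of this theorem in its full generality. We write down
cocycles which span the bottom layer, and an integral over $K$ which
projects onto it. Applying the integral to the derivatives of the
cocycles produces the Taylor series of Sun's formula. No system of
differential equations is needed.
\end{abstract}

\maketitle

\section{Introduction and notations}

\subsection{Complexifications and conventions}
For a Lie group $H$, let $H_\C$ be its universal complexification,
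with conjugation $x\mapsto\bar x$. A finite dimensional representation
of $H$, its differential and its holomorphic extension share one
symbol. The determinant of an adjoint action on a space $\mathfrak c$
is written $\delta_{\mathfrak c}$. Haar measures on compact groups
have mass one. The projection of a module $M$ onto an isotypic
component $M(\alpha)$ is written $\pr_\alpha$.

If a function $F$ is analytic near the identity of a Lie group, its
Taylor coefficients $\la u,F\ra$ are the linear function on the
enveloping algebra given by
\[
 \la X_1\cdots X_m,F\ra=\frac{\partial^m}{\partial t_1\cdots\partial t_m}
 \Big|_{t=0}F(\exp t_1X_1\cdots\exp t_mX_m).
\]
They determine the germ of $F$.

\subsection{Notations}
We work in the setting of \cite{S1}. Thus $G$ is a connected Lie group
with reductive Lie algebra $\g_0$, and the analytic subgroup for
$[\g_0,\g_0]$ has finite center. Fix a Cartan involution $\theta$, with
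maximal compact subgroup $K$ and decompositions $\g_0=\k_0+\p_0$ and
$\g=\k+\p$. For $x\in G_\C$ put $x^*=\theta(\bar x)^{-1}$, and let
$U=\{x\in G_\C\mid xx^*=1\}$. On $K_\C$ we have $k^*=\bar k^{-1}$.

Fix a $\theta$ stable parabolic subalgebra $\q=\g'\oplus\n$ of $\g$,
with Levi factor $\g'=\q\cap\bar\q$. Its normalizer $G'$ in $G$ and the
group $K'=K\cap G'$ are connected. Objects attached to $G'$ carry a
prime. Put
\[
 \n_c=\n\cap\k,\qquad \q_c=\q\cap\k,\qquad
 \delta_c=\delta_{\n_c},\qquad S=\dim\n_c .
\]
Let $N$ and $\bar N=N^*$ be the analytic subgroups of $G_\C$ for $\n$
and $\bar\n$. The natural maps from $G$, $K_\C$ and $G'_\C$ to $G_\C$
are left out of the notation.

The functions to be compared are defined through two classical real
analytic diffeomorphisms. They come from the Langlands decomposition
and from Mostow's decomposition (\cite{Mo}, \cite[\S7.1]{Sc}):
\begin{align}
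 N\times G'_\C/U'&\to G_\C/U, & (n,yU')&\mapsto nyU,\label{E:L}\\
 \k_0\times\p_0&\to G_\C/U, & (Z,X)&\mapsto\exp(\sqrt{-1}Z)\exp(X)U.\label{E:M}
\end{align}

\subsection{Eisenstein integrals}
Let $(\tau,\V)$ be a finite dimensional representation of $K\times K$.
Let $\con^\infty(G_\C/U;\tau)$ consist of the smooth
$f:G_\C/U\to\V$ with $f(kx)=\tau(k,\bar k)f(x)$ for all $k\in K_\C$.
The group $K'\times K'$ acts on the space $\V'$ of vectors killed by
$\n_c\times\bar\n_c$ through
\[
 \tau'(k,l)=\delta_{\bar\n\cap\p}(k)\,\delta_{\n\cap\p}(l)\,\tau(k,l).
\]
For $\phi\in\con^\infty(G'_\C/U';\tau')$, define $f_\phi$ on $G_\C/U$ by
\[
 f_\phi(nyU)=\delta_\n(yy^*)\phi(yU')=\abs{\delta_\n(y)}^2\phi(yU'),
 \qquad n\in N,\ y\in G'_\C .
\]
Sun's Eisenstein integral is
\[
 E_\q(\phi:x)=\int_K\tau(k,k)^{-1}f_\phi(kx)\,dk,\qquad x\in G_\C/U.
\]
It generalizes the integrals which Flensted-Jensen used to construct
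discrete series \cite{FJ}.

\begin{theorem}[{\cite[Theorem 1.1]{S1}}]\label{T:spherical}
The map $E_\q$ sends $\con^\infty(G'_\C/U';\tau')$ into
$\con^\infty(G_\C/U;\tau)$.
\end{theorem}

\subsection{Matrix coefficients of bottom layers}
Let $M$ be a finitely generated admissible $(\g,K)$ module and $\alpha$
a $K$ type, and let $\sigma$ be the action of $K$ on $M(\alpha)$. The
matrix coefficient $c_{M,\alpha}(x)=\pr_\alpha\pi(x)|_{M(\alpha)}$,
formed in a globalization $\pi$ of $M$, is real analytic on $G$. It
satisfies
\begin{equation}\label{E:c}
 c_{M,\alpha}(k_1xk_2)=\sigma(k_1)c_{M,\alpha}(x)\sigma(k_2),\qquad
 \la u,c_{M,\alpha}\ra=\pr_\alpha u|_{M(\alpha)}
\end{equation}
for $k_1,k_2\in K$ and $u\in\U(\g)$. Its Flensted-Jensen dual is the
function on $G_\C/U$ given by
\begin{equation}\label{E:d}
 d_{M,\alpha}(k\exp(X)U)=\sigma(k)\,c_{M,\alpha}(\exp 2X)\,\sigma(k^*),
 \qquad k\in K_\C,\ X\in\p_0 .
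\end{equation}
By \eqref{E:M}, \eqref{E:c} and $K_\C=\exp(\sqrt{-1}\k_0)K$, it is well
defined and real analytic.

Now let $M'$ be a finitely generated admissible $(\g',K')$ module. Put
$M'^\#=M'\otimes\wedge^{\mathrm{top}}\n$, with $\n$ acting by zero, and
\[
 \PP=\Hom_{\U(\q)}(\U(\g),M'^\#)_{K'\text{-finite}},\qquad
 M=\Gamma^S(\PP).
\]
Here $\Gamma^S$ is the $S$th derived Zuckerman functor from $K'$ to
$K$. The actions on $\PP$ are $(Xv)(u)=v(uX)$ and
$(hv)(u)=h\,v(\Ad_{h^{-1}}u)$. The cohomologically induced module $M$
is again finitely generated and admissible \cite{KV}.

Let $(\sigma_0,W_\alpha)$ be irreducible of type $\alpha$. The twist
$\delta_{\bar\n\cap\p}\sigma_0$ is an irreducible representation of
$K'$ on $W_{\alpha'}=W_\alpha^{\n_c}$, whose type we call $\alpha'$.
Put
\[
 L=\Hom_{K'}(W_{\alpha'},M'),\qquad W=L\otimes W_\alpha,\qquad
 W'=L\otimes W_{\alpha'}=M'(\alpha').
\]
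Write $\sigma$ for the action of $K$ on $W$, and
$\sigma'=\delta_{\bar\n\cap\p}\sigma$ for the action of $K'$ on $W'$.
Let $e:W\to W'$ be the projection along $\sigma(\bar\n_c)W$, and define
$j_\q:\End(W')\to\End(W)$ by $j_\q(B)=Be$. If
$\tau(k,l)B=\sigma(k)B\sigma(l)^{-1}$ on $\V=\End(W)$, then $j_\q$
identifies $\End(W')$ with $\V'$, and
$j_\q\circ d_{M',\alpha'}\in\con^\infty(G'_\C/U';\tau')$.

Define $\PP_K$ like $\PP$, with $(\k,\q_c)$ in place of $(\g,\q)$.
Restriction to $\U(\k)$ induces a map $M\to\Gamma^S(\PP_K)$. The type
$\alpha$ is \emph{in the bottom layer} if this map is bijective and
nonzero on $\alpha$-isotypic components. The algebraic
Borel--Weil--Bott theorem \cite[Theorem 4.155]{KV} says that
$\Hom_K(W_\alpha,\Gamma^S(\PP_K))\cong L$. We shall use the bottom
layer hypothesis only through its consequence
\begin{equation}\label{E:dim}
 \dim M(\alpha)=\dim W .
\end{equation}

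Finally, let $\xi:\U(\g)\to\U(\g')$ be the linear map which vanishes on
$\n\U(\g)+\U(\g)\bar\n$ and which restricts on $\U(\g')$ to the
automorphism with $X\mapsto X+\delta_\n(X)$, $X\in\g'$. It commutes
with $K'$. Hence an element $u\in\U(\g)^K$ acts on $L$ by $\xi(u)$,
and on $W$ by $\xi(u)\otimes1$. The main theorem is the following.

\begin{theorem}[{\cite[Proposition 5.5 and Theorem 6.4]{S1}}]\label{T:main}
Assume that $\alpha$ is in the bottom layer of $M$. Then there is an
isomorphism $W\cong M(\alpha)$ commuting with $K$ and $\U(\g)^K$. Under
any such isomorphism,
\[
 d_{M,\alpha}=\frac{\deg\alpha}{\deg\alpha'}\,
 E_\q(j_\q\circ d_{M',\alpha'}).
\]
\end{theorem}

\subsection{The two proofs}
Sun proves Theorem \ref{T:main} by characterizing both sides. He
extends Flensted-Jensen's duality to differential operators, proves
Theorem \ref{T:spherical}, derives differential equations for
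$E_\q$, and determines the action of $\U(\g)^K$ on the bottom layer.
He then concludes by a uniqueness theorem for the solutions. The
formula was published in \cite{S2}. Our numbering and comparisons refer
to the preprint \cite{S1}, and we know of no other method of proof in
this generality.

We replace these steps by one computation. In the standard complex for
$\Gamma^S$ we write down $K$ maps $I:W\to M$ and $J:M\to W$. For
\emph{every} $u\in\U(\g)$, the operator $JuI$ is by its definition an
integral over $K$ (Section \ref{S:taylor}). That integral is the
Taylor coefficient at $u$ of the Eisenstein integral (Section
\ref{S:matrix}). The action of $\U(\g)^K$ falls out as a special case.
Theorem \ref{T:spherical} is not used. We prove it separately in
Section \ref{S:spherical}, by the classical invariance of the integral
of a density, which is an intrinsic form of Sun's Jacobian argument.

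The tools are known. The complex is that of Duflo and Vergne
\cite{DV}, and the cocycles are of the kind found in Kostant's work
\cite{Ko}. Explicit forms of degree $S$ occur in \cite{BKZ}. The
closest precedent for our method is Sun's later paper
\cite[\S2]{S3}, which uses the Duflo--Vergne model to construct
invariant functionals compatible with bottom layers. Our contribution
is to obtain the integral formula by composing $I$ and $J$.

\section{Taylor coefficients of a bottom layer}\label{S:taylor}

From now on $\alpha$ is in the bottom layer of $M$. Put
\[
 r=\frac{\deg\alpha}{\deg\alpha'},\qquad
 \Phi(u)=j_\q\big(\pr_{\alpha'}\xi(u)|_{W'}\big)\in\End(W),\quad u\in\U(\g).
\]
This section proves the infinitesimal form of Theorem \ref{T:main}.

\begin{proposition}\label{T:taylor}
There is an isomorphism $I:W\to M(\alpha)$ commuting with $K$ and
$\U(\g)^K$. Every such isomorphism satisfies
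\begin{equation}\label{E:taylor}
 I^{-1}\pr_\alpha u\,I=r\int_K\sigma(k)^{-1}\Phi(\Ad_ku)\,\sigma(k)\,dk,
 \qquad u\in\U(\g).
\end{equation}
\end{proposition}

\subsection{Zuckerman's functors}
Let $\C[K]$ be the space of $K$ finite functions on $K$, and regard
$A=\C[K]\otimes\PP$ as a space of $\PP$ valued functions. It is a
$(\k,K')$ module under left translation tensored with the action on
$\PP$. We mark this action with a dot. It commutes with the operators
\begin{equation}\label{E:DV}
 (lF)(k)=F(kl),\qquad (uF)(k)=(\Ad_ku)F(k),\qquad l\in K,\ u\in\U(\g).
\end{equation}
The standard description of $\Gamma^S$, valid for any $(\g,K')$ module
in place of $\PP$, is
\[
 \Gamma^S(\PP)=\oH^S(\k,K';A),
\]
with $K$ and $\U(\g)$ acting by \eqref{E:DV} on the values of cochains.
See \cite{DV}, or \cite[\S2.1]{S3} for these conventions. The cochains
of degree $m$ form the space $\Hom_{K'}(\wedge^m(\k/\k'),A)$. Let
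$\partial$ be the coboundary.

Since $\n_c$ is nilpotent, it has a basis $X_1,\dots,X_S$ such that
$[X_i,X_j]$ lies in the span of the $X_m$ with $m>\max(i,j)$. Put
$\nu=X_1\wedge\dots\wedge X_S$. For $F\in A$, let $\omega_F$ be the
alternating $S$-form on $\k/\bar\q_c\cong\n_c$ with $\omega_F(\nu)=F$.

\begin{lemma}\label{T:cochain}
\begin{enumerate}
\item If $\bar\n_c\cdot F=0$ and $h\cdot F=\delta_c(h)F$ for all
$h\in K'$, then $\omega_F$ is a cocycle.
\item If $\omega$ is a coboundary of degree $S$, then
$\omega(\nu)\in\n_c\cdot A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pair $(\bar\q_c,K')$ acts on $F$ and on
$\wedge^S(\k/\bar\q_c)$ by the same character. So $\omega_F$ is a
cochain, and for $Y\in\bar\q_c$ both its Lie derivative
$\mathcal L_Y\omega_F$ and its contraction $i_Y\omega_F$ vanish.
Cartan's formula $\mathcal L_Y=i_Y\partial+\partial i_Y$ gives
$i_Y\partial\omega_F=0$. Thus $\partial\omega_F$ is an alternating
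$(S+1)$-form on the $S$ dimensional space $\k/\bar\q_c$, and is zero.

(2) In the formula for $(\partial\eta)(X_1,\dots,X_S)$, the terms
$X_i\cdot\eta(\cdots)$ lie in $\n_c\cdot A$. The terms
$\eta([X_i,X_j],\cdots)$ vanish, because $[X_i,X_j]$ is a linear
combination of the other arguments.
\end{proof}

\subsection{Two maps between $W$ and $\PP$}
Identify $M'^\#$ with the space $M'$, the action being twisted by
$\delta_\n$. Define $a:W\to\PP$ and $b:\PP\to W'\subset W$ by
\[
 a(w)(u)=\xi(u)\,ew,\qquad b(v)=\pr_{\alpha'}(v(1)),
\]
where $\xi(u)$ and $\pr_{\alpha'}$ refer to the untwisted module $M'$.
The function $a(w)$ is $\U(\q)$ linear, since $\xi(Xu)$ equals
$(X+\delta_\n(X))\xi(u)$ for $X\in\g'$ and $0$ for $X\in\n$. It is
$K'$ finite by the first of the following relations:
\begin{align}
 h\,a&=\delta_c(h)\,a\,\sigma(h), && h\in K',\label{E:1}\\
 Ya&=a\,\sigma(Y)=0, && Y\in\bar\n_c,\label{E:2}\\
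 bX&=\sigma(X)\,b=0, && X\in\n_c,\label{E:3}\\
 b\,u\,a&=\Phi(u), && u\in\U(\g).\label{E:4}
\end{align}
Here \eqref{E:1} holds because $\xi$ and $e$ commute with $K'$ and
$\delta_\n\sigma'=\delta_c\sigma$ on $W'$. Next, \eqref{E:2} holds
because $\xi(uY)=0$ and $e\,\sigma(Y)=0$. For \eqref{E:3}, note that
$(Xv)(1)=v(X)=0$ and $\sigma(X)W'=0$. Finally, \eqref{E:4} follows from
$(uv)(1)=v(u)$.

\subsection{Proof of Proposition \ref{T:taylor}}
Define maps $W\to A$, $w\mapsto F_w$, and $\ell:A\to W$ by
\[
 F_w(k)=a\,\sigma(k)w,\qquad
 \ell(F)=\int_K\sigma(k)^{-1}\,b\,F(k)\,dk .
\]
Both commute with the action \eqref{E:DV} of $K$. For $X\in\k$ we have
\begin{align*}
 (X\cdot F_w)(k)&=\big(Xa-a\,\sigma(X)\big)\sigma(k)w,\\
 \ell(X\cdot F)&=\int_K\sigma(k)^{-1}\big(bX-\sigma(X)b\big)F(k)\,dk,
\end{align*}
the second by left invariance of $dk$. So $\bar\n_c\cdot F_w=0$ by
\eqref{E:2}, and $\ell(\n_c\cdot A)=0$ by \eqref{E:3}. Also
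$h\cdot F_w=\delta_c(h)F_w$ by \eqref{E:1}. Lemma \ref{T:cochain} now
gives two $K$ maps
\[
 I:W\to M,\quad w\mapsto[\omega_{F_w}],\qquad\qquad
 J:M\to W,\quad[\omega]\mapsto\ell(\omega(\nu)).
\]
By \eqref{E:DV} and \eqref{E:4}, for all $u\in\U(\g)$ and $w\in W$,
\begin{equation}\label{E:key}
 JuI(w)=\ell(uF_w)=\int_K\sigma(k)^{-1}\Phi(\Ad_ku)\,\sigma(k)w\,dk .
\end{equation}

Suppose that $u\in\U(\g)^K$. Then $\Phi(u)=\xi(u)\otimes e_0$, where
$e_0$ is the projection of $W_\alpha$ onto $W_{\alpha'}$ along
$\sigma_0(\bar\n_c)W_\alpha$. By Schur's lemma, the average of the
conjugates of $e_0$ is the scalar $\Tr(e_0)/\deg\alpha=r^{-1}$. Hence
\begin{equation}\label{E:inv}
 rJuI=\xi(u)\otimes1,\qquad u\in\U(\g)^K .
\end{equation}
Taking $u=1$ gives $rJI=1$. So $I$ is injective, and by \eqref{E:dim}
it is an isomorphism onto $M(\alpha)$. The $K$ map $J$ kills the other
isotypic components, so $rJ=I^{-1}\pr_\alpha$. Now \eqref{E:inv} says
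that $I$ commutes with $\U(\g)^K$, and \eqref{E:key} is
\eqref{E:taylor}.

It remains to see that the choice of $I$ does not matter. This is a
standard trace argument (compare \cite{LM} and
\cite[Proposition 6.2]{S1}). Let $T\in\End(W)$ commute with $K$ and
$\U(\g)^K$. We must show that $D(u)=[T,I^{-1}\pr_\alpha uI]$ vanishes.
It does for $u\in\U(\g)^K$. Let $\Tr_0:\End(W)\to\End(L)$ be the trace
over $W_\alpha$. Then $\Tr_0D(\Ad_ku)=\Tr_0D(u)$, and averaging over
$K$ gives $\Tr_0D(u)=0$ for all $u$. Replacing $u$ by $uy$ with
$y\in\U(\k)$, we get $\Tr_0(D(u)\sigma(y))=0$. Since
$\sigma(\U(\k))=1\otimes\End(W_\alpha)$, it follows that $D(u)=0$.
\qed

\section{Matrix coefficient of a bottom layer}\label{S:matrix}

We now sum the Taylor series. Identify $W$ with $M(\alpha)$ as in
Proposition \ref{T:taylor}.

\subsection{Holomorphic germs}
Let $\tilde c$ and $\tilde c'$ be the holomorphic germs at $1\in G_\C$
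and $1\in G'_\C$ which extend $c_{M,\alpha}$ and $c_{M',\alpha'}$. The
map $N\times G'_\C\times\bar N\to G_\C$ is biholomorphic near the
identity, so we may define a third germ by
\[
 \tilde f(n_1yn_2)=\delta_\n(y)\,j_\q(\tilde c'(y)),\qquad
 n_1\in N,\ y\in G'_\C,\ n_2\in\bar N .
\]
Write $\phi=j_\q\circ d_{M',\alpha'}$. The first identity below is the
local form of Flensted-Jensen's duality \cite{FJ}.

\begin{lemma}\label{T:germ}
For $xU$ near $1U$ and for all $u\in\U(\g)$,
\[
 d_{M,\alpha}(xU)=\tilde c(xx^*),\qquad f_\phi(xU)=\tilde f(xx^*),\qquad
 \la u,\tilde f\ra=\Phi(u).
\]
\end{lemma}

\begin{proof}
By holomorphic continuation, the first equation of \eqref{E:c} holds
for $\tilde c$ near the identity of $K_\C\times G_\C\times K_\C$. By
\eqref{E:M} we may take $x=k\exp X$, with $k\in K_\C$ near $1$ and
$X\in\p_0$ near $0$. Then $xx^*=k\exp(2X)k^*$, and \eqref{E:d} gives
the first identity.

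By \eqref{E:L} we may also take $x=ny$, with $n\in N$ and $y\in G'_\C$
near $1$. Then $xx^*=n(yy^*)n^*$ with $n^*\in\bar N$. So the second
identity follows from the first one, applied to $M'$.

As $\tilde f$ is left $N$ invariant and right $\bar N$ invariant, both
sides of the third identity vanish on $\n\U(\g)+\U(\g)\bar\n$. For
$u\in\U(\g')$, Leibniz's rule gives
$\la u,\delta_\n\tilde c'\ra=\la\xi(u),\tilde c'\ra$, and this is
$\pr_{\alpha'}\xi(u)|_{W'}$ by \eqref{E:c}. These two subspaces span
$\U(\g)$ by the PBW theorem.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Since $K$ is compact, both sides of
\[
 \tilde c(g)=r\int_K\sigma(k)^{-1}\tilde f(kgk^{-1})\,\sigma(k)\,dk
\]
are defined and holomorphic near $1\in G_\C$. By \eqref{E:c},
\eqref{E:taylor} and Lemma \ref{T:germ}, they have the same Taylor
coefficients, so they agree near $1$. Put $g=xx^*$, and note that
$kgk^{-1}=(kx)(kx)^*$ for $k\in K$. Lemma \ref{T:germ} turns the
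equation into
\[
 d_{M,\alpha}(xU)=r\int_K\sigma(k)^{-1}f_\phi(kxU)\,\sigma(k)\,dk
 =r\,E_\q(\phi:xU)
\]
for $xU$ near $1U$. Both sides are real analytic on the connected
manifold $G_\C/U$, so they agree everywhere.
\qed

\section{A proof of Theorem \ref{T:spherical}}\label{S:spherical}

Here $\tau$ and $\phi\in\con^\infty(G'_\C/U';\tau')$ are arbitrary. Let
$Q_c=K'_\C N_c$ be the parabolic subgroup of $K_\C$ with Lie algebra
$\q_c$, where $N_c=\exp\n_c$. Then
\[
 f_\phi(qx)=\abs{\delta_c(q)}^2\,\tau(q,\bar q)f_\phi(x),\qquad q\in Q_c .
\]
Indeed, for $q\in N_c$ both sides equal $f_\phi(x)$, as $\phi$ takes
values in $\V'$. For $q\in K'_\C$ the equation follows from
$\tau'(q,\bar q)=\abs{\delta_{\n\cap\p}(q)}^{-2}\tau(q,\bar q)$.
So for fixed $x$, the function $F_x(k)=\tau(k,\bar k)^{-1}f_\phi(kx)$
on $K_\C$ satisfies $F_x(qk)=\abs{\delta_c(q)}^2F_x(k)$.

The group $K$ is transitive on the compact manifold
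$B=Q_c\backslash K_\C$. Let $\mu$ be the value at the base point of the
$K$ invariant density of mass one, and let $\mu_k$ be its right
translate by $k\in K_\C$. An element $q\in Q_c$ acts on the tangent
space $\k/\q_c$ by $\Ad_{q^{-1}}$, which has real determinant
$\abs{\delta_c(q)}^2$. Thus $\mu_{qk}=\abs{\delta_c(q)}^{-2}\mu_k$, and
$\Omega_x(Q_ck)=F_x(k)\mu_k$ is a well defined $\V$ valued density on
$B$. Its integral is $\int_KF_x(k)\,dk=E_\q(\phi:x)$.

For $l\in K_\C$ we have $F_{lx}(k)=\tau(l,\bar l)F_x(kl)$. So
$\Omega_{lx}$ is $\tau(l,\bar l)$ applied to the pull back of
$\Omega_x$ under right translation by $l$. Diffeomorphisms preserve
integrals of densities, and therefore
$E_\q(\phi:lx)=\tau(l,\bar l)E_\q(\phi:x)$. Smoothness is clear.
\qed

\section{Li positivity}

We close with the application which motivated \cite{S1}, deduced as it
is there. A $K$ type $\alpha$ occurring in $M$ is \emph{Li positive} if
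$c_{M,\alpha}$ takes positive semidefinite values on $\exp(\p_0)$, for
some $K$ invariant inner product on $M(\alpha)$.

\begin{corollary}[{\cite[Theorem 7.6]{S1}}]
Let $\alpha$ be in the bottom layer of $M$. Then Li positivity of
$\alpha'$ in $M'$ implies Li positivity of $\alpha$ in $M$.
\end{corollary}

\begin{proof}
Fix a $K$ invariant inner product on $W_\alpha$. By Schur's lemma, the
given inner product on $W'=L\otimes W_{\alpha'}$ is the tensor product
of one on $L$ with the restriction of the one on $W_\alpha$. Give $W$
the corresponding tensor product structure. Then $e$ is an orthogonal
projection, so $j_\q$ preserves positivity. For $k\in K'_\C$ the
adjoint of $\sigma'(k)$ is $\sigma'(k^*)$, so $d_{M',\alpha'}\geq0$ by
\eqref{E:d}. The integrand in Theorem \ref{T:main} is therefore
positive semidefinite, and so is
$c_{M,\alpha}(\exp2X)=d_{M,\alpha}(\exp(X)U)$ for $X\in\p_0$.
\end{proof}

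\begin{thebibliography}{BKZ}

\bibitem[BKZ]{BKZ}
L. Barchini, A. W. Knapp and R. Zierau, \emph{Intertwining operators
into Dolbeault cohomology representations}, J. Funct. Anal. 107 (1992),
302--341.

\bibitem[DV]{DV}
M. Duflo and M. Vergne, \emph{Sur le foncteur de Zuckerman}, C. R.
Acad. Sci. Paris S\'er. I Math. 304 (1987), 467--469.

\bibitem[FJ]{FJ}
M. Flensted-Jensen, \emph{Discrete series for semisimple symmetric
spaces}, Ann. of Math. 111 (1980), 253--311.

\bibitem[KV]{KV}
A. W. Knapp and D. A. Vogan, \emph{Cohomological Induction and Unitary
Representations}, Princeton University Press, 1995.

\bibitem[Ko]{Ko}
B. Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem[LM]{LM}
J. Lepowsky and G. W. McCollum, \emph{On the determination of
irreducible modules by restriction to a subalgebra}, Trans. Amer. Math.
Soc. 176 (1973), 45--57.

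\bibitem[Mo]{Mo}
G. D. Mostow, \emph{Some new decomposition theorems for semi-simple
groups}, Mem. Amer. Math. Soc. 14 (1955), 31--54.

\bibitem[Sc]{Sc}
H. Schlichtkrull, \emph{Hyperfunctions and Harmonic Analysis on
Symmetric Spaces}, Progr. Math. 49, Birkh\"auser, 1984.

\bibitem[S1]{S1}
B. Sun, \emph{Eisenstein integrals for theta stable parabolic
subalgebras}, arXiv:math/0403440.

\bibitem[S2]{S2}
B. Sun, \emph{Matrix coefficients of cohomologically induced
representations}, Compos. Math. 143 (2007), 201--221.

\bibitem[S3]{S3}
B. Sun, \emph{Cohomologically induced distinguished representations and
cohomological test vectors}, Duke Math. J. 168 (2019), 85--126;
arXiv:1111.2636.

\end{thebibliography}

\end{document}
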